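\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dw}{d_\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Two-sided estimates for the $p$-Laplacian on graphs]
{Pointwise two-sided estimates for the evolutive $p$-Laplacian on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $u_t=\Delta_pu$, $p>2$, on an infinite
graph, with data in $\ell^r$, $r<\infty$. For large times each solution lies,
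at every vertex, between the separable solutions of two finite sets, which are
determined by the datum and by $p$-harmonic potentials. The result holds on all
unweighted locally finite graphs, and on all the weighted graphs treated by
Andreucci and Tedeev. Its proof uses a concave functional of the solution in
place of the duality available for linear operators.

We also find, up to constants depending only on $p$, the best sup bound in terms
of the norm of the datum, and the best one implied by an arbitrary Faber-Krahn
function. The former is not stable under bounded changes of the weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time behavior of the solution of
\begin{equation}\label{eq:pde}
 \partial_tu=\Delta_pu\quad\text{in }V\times(0,\infty),
 \qquad u(\cdot,0)=u_0\ge0 ,
\end{equation}
where $p>2$ and $V$ is the vertex set of an infinite, connected, simple graph
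$G$ in which each vertex has finitely many neighbors. The edges carry symmetric
weights $\omega(x,y)>0$, extended by zero to the other pairs. With
$A(s)=|s|^{p-2}s$ and $D_yf(x)=f(y)-f(x)$, the operator is
\[
 \Delta_pf(x)=\frac1{\dw(x)}\sum_{y}A(D_yf(x))\,\omega(x,y),
 \qquad \dw(x)=\sum_y\omega(x,y).
\]
We suppose that $\inf\dw>0$. Multiplying $\omega$ by a constant does not affect
the equation, so we take $\dw\ge1$.

Andreucci and Tedeev \cite{AT} bounded $u(t)$ in terms of the mass of $u_0$,
assuming a Faber-Krahn inequality of power type. We improve their theorem in two
directions. First, we bound each individual solution from above and from below
at every vertex. Second, we determine the optimal estimate in terms of the norm
of $u_0$, with no structural assumption.

Let $\mu(U)=\sum_{x\in U}\dw(x)$. The norms $\|\cdot\|_r$ and the product
$\ip\cdot\cdot$ refer to this measure, $d$ is the combinatorial distance, and
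$B_n(x)$ is the closed ball. We always take $u_0\in\ell^r(V)$ with
$1\le r<\infty$; note that $\|u_0\|_\infty\le\|u_0\|_r$. For finite $U\subset V$ put
\[
 \E(f)=\frac12\sum_{x,y}|D_yf(x)|^p\omega(x,y),\qquad
 \lambda(U)=\min_{f\ne0,\ \operatorname{supp}f\subset U}\frac{\E(f)}{\|f\|_p^p}.
\]
The positive constants $\gamma$ (large) and $\gamma_0$ (small) may change at each
occurrence. They depend only on $p$ and, where these appear, on $r$, on the
exponent $\nu$ below and on a bound for the degrees. The sign $\asymp$ denotes
two-sided bounds with such constants. In the phrase ``for large $t$'' the
threshold may depend on $G$ and $u_0$.

\begin{definition}
A nonincreasing $\Lambda:(0,\infty)\to(0,\infty)$ is a \emph{Faber-Krahn function}
of $G$ if $\lambda(U)\ge\Lambda(\mu(U))$ for all finite nonempty $U$.
\end{definition}

For a nondecreasing function $\Psi\ge0$ set
\[
 \Phi_r[\Psi](M,t)=\inf_{v>0}\max\Big\{Mv^{-\frac1r},
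 \big(\Psi(v)/t\big)^{\frac1{p-2}}\Big\}.
\]
In this notation the main estimate of \cite{AT} reads
\begin{equation}\label{eq:AT}
 \|u(t)\|_\infty\le C\,\Phi_1[1/\Lambda](\|u_0\|_1,t).
\end{equation}
It is proved there for a continuous Faber-Krahn function such that, for some
$N,\nu>0$,
\begin{equation}\label{eq:AThyp}
 v^{p/N}\Lambda(v)\ \text{is nonincreasing},\qquad
 v^{\nu}\Lambda(v)\ \text{is nondecreasing}.
\end{equation}
The reverse bound is obtained in \cite{AT} if in addition
$\Lambda(\mu(B_R))\ge cR^{-p}$. For our pointwise results we need only that, for
some $\nu>0$,
\begin{equation}\label{eq:H}
 \lambda(U)\ge\mu(U)^{-\nu}\qquad\text{for all finite nonempty }U.
\end{equation}

\begin{remark}
Condition \eqref{eq:H} holds with $\nu=p$ whenever all edges have weight at least
$1$, hence on every unweighted graph. Indeed H\"older's inequality along a path
leaving $U$ gives $\|f\|_\infty^p\le\mu(U)^{p-1}\E(f)$. It also follows from the
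second condition in \eqref{eq:AThyp}, after multiplying $\omega$ by a constant.
\end{remark}

\begin{definition}
Let $E\subset U$ be finite sets. The following functions vanish outside $U$.
\begin{itemize}
\item The \emph{torsion function} $w_U$ solves $-\Delta_pw_U=1$ in $U$.
We set $T(U)=\|w_U\|_\infty^{p-1}$.
\item The \emph{separable profile} $F_U$ is the positive solution of
$-\Delta_pF_U=F_U$ in $U$.
\item The \emph{potential} $h_{E,U}$ equals $1$ on $E$ and solves
$\Delta_ph_{E,U}=0$ in $U\setminus E$.
\end{itemize}
The \emph{Green ball} $\Omega_x(s)$ is the set of the vertices $y$ such that
$h_{\{x\},U}(y)\ge1/s$ for some $U\ni x$ with $\mu(U)\le s$.
\end{definition}

Green balls increase with $s$, and they are finite because
$\Omega_x(s)\subset B_s(x)$. The next result is the source of our lower bounds.

\begin{proposition}\label{p:key}
Assume \eqref{eq:H}. Let $s\ge2$, $\mu(U)\le s$, and let $h,\kappa:V\to[0,1]$ satisfy
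\[
 -\Delta_ph\le\kappa h^{p-1}\ \text{ in }U,\qquad h=0\ \text{ outside }U.
\]
If $h(x_0)\ge1/s$ and $u_0(x_0)\ge1/s$ at some vertex $x_0$, then
\[
 \max_{y\in U}\ \kappa(y)\,t\,u(y,t)^{p-2}\ge\gamma_0\qquad\text{for all }t\ge s^\gamma .
\]
\end{proposition}

To state the main theorem we introduce
\[
 \hat u(x,t)=\big((p-2)t\big)^{\frac1{p-2}}u(x,t),\qquad
 \Omega(s)=\bigcup_{x:\ u_0(x)\ge1/s}\Omega_x(s).
\]

\begin{theorem}\label{t:point}
Assume \eqref{eq:H}. There exist $a,b>0$, depending only on $p,\nu,r$, such that
for every nonnegative $u_0\in\ell^r(V)$, for large $t$, and for all $x\in V$,
\begin{equation}\label{eq:point}
 (1-t^{-a})F_{\Omega(t^a)}(x)\le\hat u(x,t)\le(1+t^{-a})F_{\Omega(t^b)}(x)+t^{-1}.
\end{equation}
In particular, for large $t$,
\begin{gather}
 \Omega(t^a)\subset\{\hat u(t)\ge1/2\}\subset\Omega(t^b),\label{eq:front}\\
 \gamma_0\,T(\Omega(t^a))\le t\,\|u(t)\|_\infty^{p-2}\le\gamma\,T(\Omega(t^b)).
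 \label{eq:sup}
\end{gather}
\end{theorem}

Thus the solution spreads along Green balls. Estimate \eqref{eq:sup} gives the
exact order of decay whenever $T(\Omega(s^2))\le C\,T(\Omega(s))$ for large $s$.
Even under \eqref{eq:AThyp} it may improve \eqref{eq:AT} by a power of $t$; see
Subsection~\ref{s:ex}.

\begin{corollary}\label{c:main}
Let $G$ be unweighted with bounded degrees, and let $u_0(x_0)>0$. The following
hold for large $t$.

\textup{(i)} For all $x\in V$,
\[
 u(x,t)\ge\gamma_0\,t^{-\frac1{p-2}}\big(\gamma_0\log t-d(x,x_0)\big)_+^{\frac{p-1}{p-2}}.
\]

\textup{(ii)} If $G$ is nonamenable, that is $\inf_U\lambda(U)>0$, then
\[
 u(x_0,t)\asymp\|u(t)\|_\infty\asymp t^{-\frac1{p-2}}(\log t)^{\frac{p-1}{p-2}},
\]
with constants depending also on this infimum.

\textup{(iii)} If $G$ is vertex-transitive and
$\Lambda_G(v)=\inf\{\lambda(U):0<\mu(U)\le v\}$, then
\[
 \frac{\gamma_0}{\Lambda_G(t^{\gamma_0})}\le t\,\|u(t)\|_\infty^{p-2}
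 \le\frac{\gamma\,(\log t)^{p-1}}{\Lambda_G(t^{r/(p-2)})}.
\]
\end{corollary}

We turn to bounds which are uniform in the datum. They do not require
\eqref{eq:H}. Define
\[
 S_r(M,t)=\sup_{\|u_0\|_r\le M}\|u(t)\|_\infty,\qquad
 \T(v)=\sup_{\mu(U)\le v}T(U),
\]
with $T(\emptyset)=0$. For a nonincreasing $\Lambda>0$ let
\[
 \Theta(v)=\Big(\int_1^{2v}\Lambda(s)^{-\frac1{p-1}}\frac{ds}s\Big)_+^{p-1}.
\]

\begin{theorem}\label{t:unif}
The following hold for all $M,t>0$ and $r\ge1$, with constants depending only on $p$.

\textup{(i)} On every graph, $S_r(M,t)\asymp\Phi_r[\T](M,t)$.

\textup{(ii)} If $\Lambda$ is any Faber-Krahn function of $G$, then
\begin{equation}\label{eq:fk}
 S_r(M,t)\le\gamma\,\Phi_r[\Theta](M,t).
\end{equation}
If moreover $\|u_0\|_1\le M$, then
\begin{equation}\label{eq:grad}
 \sum_{x,y}|D_yu(x,t)|^{p-1}\omega(x,y)
 \le\gamma Mt^{-\frac{p-1}p}\,\Phi_1[1/\Lambda](M,t)^{\frac{p-2}p}.
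\end{equation}

\textup{(iii)} For every nonincreasing $\Lambda>0$ with $\Lambda(1)\le1$ there is a
graph with Faber-Krahn function $\gamma_0\Lambda$ on which
$S_r\ge\gamma_0\Phi_r[\Theta]$.
\end{theorem}

The first condition in \eqref{eq:AThyp} gives $\Theta(v)\le C/\Lambda(2v)$. In that
case \eqref{eq:fk} yields \eqref{eq:AT}, and integrating \eqref{eq:grad} in time
yields the gradient estimate of \cite{AT}. In general \eqref{eq:AT} is false, by
Corollary~\ref{c:main}(ii). The next result shows that no inequality which is
stable under bounded changes of the weights can characterize the decay.

\begin{theorem}\label{t:unst}
There are two weights on one graph, with ratio between $8^{-p}$ and $8^p$, such
that for large $t$
\[
 t\,S_1(1,t)^{p-2}\ge\gamma_0(\log t)^{2(p-1)}
\]
for the first weight, while for the second
\[
 t\,S_1(1,t)^{p-2}\le\gamma(\log t\,\log\log t)^{p-1}.
\]
\end{theorem}

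\begin{remark}
The exponents $a$ and $b$ that we obtain are different. When $T(\Omega(s))$ grows
like a power of $s$, as in $\Z^N$, estimate \eqref{eq:sup} therefore does not
identify the decay exponent; in $\Z^N$ that exponent is given by \cite{AT}. We also
leave open whether, on every vertex-transitive graph, each nonzero solution of
finite mass is comparable to $S_1(1,t)$.
\end{remark}

We now discuss earlier work. Well-posedness and conservation of mass for
\eqref{eq:pde} are studied in \cite{HM}. The results closest to ours are those of
\cite{AT} and their extension by S\"urig and Zhao \cite{SZ} to
$u_t=\Delta_pu^q$. The latter paper keeps \eqref{eq:AThyp} and obtains the sharp
rate on Cayley graphs of polynomial growth. An equation with a density is treated
in \cite{Te}. For the equivalence of power decay and Sobolev inequalities on
manifolds see \cite{Su} and its references.

Logarithmic corrections for slow diffusion were found by V\'azquez \cite{Va} in
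hyperbolic space; see \cite{GM,GMV} for Cartan-Hadamard manifolds and \cite{BSV}
for the fractional porous medium equation on trees. For porous medium equations
one may test against the Green function of the underlying linear operator, as in
\cite{BV}. This is not possible for $\Delta_p$, whose harmonic measure need not
even be subadditive \cite{LMW}. Proposition~\ref{p:key} is our substitute.

Several of our tools are classical. Monotonicity in time is due to B\'enilan and
Crandall \cite{BC}, and separable solutions are used as barriers as in \cite{AP}.
Lemma~\ref{l:edge} combines Moser's logarithmic estimate (see \cite{DKP} for a
version with differences) with a weighted energy estimate in the spirit of Agmon
\cite{Ag}. We bound $w_U$ by Stampacchia's truncation method, and the last step in
the proof of \eqref{eq:grad} is taken from \cite{AT}. Redirecting a diffusion by a
bounded change of weights is an idea that goes back to Lyons \cite{Ly}.

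Section~\ref{s:prel} collects the auxiliary facts. We prove
Proposition~\ref{p:key} in Section~\ref{s:key} and Theorem~\ref{t:point} in
Section~\ref{s:point}. Theorem~\ref{t:unif} and Corollary~\ref{c:main} are
obtained in Section~\ref{s:unif}, and Theorem~\ref{t:unst} in Section~\ref{s:unst}.

\subsection{Examples}\label{s:ex}
Here the graphs are unweighted and $u_0\ne0$ is finitely supported. We use that
$I=\{|i|<n\}\subset\Z$ has $T(I)\asymp n^p$, since
$(w_I(i)-w_I(i+1))^{p-1}=2i+1$ for $0\le i<n$.

1) In the $3$-regular tree with root $x_0$, attach a path of $k$ edges to each
vertex of depth $k$. The best Faber-Krahn function is of order $v^{-p}$, so
\eqref{eq:AThyp} holds and \eqref{eq:AT} gives the rate $t^{-1/(2p-2)}$. The true
rate is
\begin{equation}\label{eq:exrate}
 \|u(t)\|_\infty\asymp t^{-\frac1{p-2}}(\log t)^{\frac p{p-2}}.
\end{equation}
To see this, let $g=2^{-k/(p-1)}$ at the vertices of depth $k$ and on their paths.
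Then $\Delta_pg\le0$, so $h_{\{x\},U}\le g/g(x)$. Together with \eqref{eq:balls}
below, this places $\Omega(s)$ between two balls around $x_0$ with radii
$\asymp\log s$. By \eqref{eq:sup} it remains to check that $T(B_n(x_0))\asymp n^p$.

The lower bound comes from a single path. For the upper bound take
$\phi=6n^{1/(p-1)}(n+1-k)$ at depth $k$, and let $\phi$ increase by
$(2(k-i)+1)^{1/(p-1)}$ along the $i$-th edge of the attached path. Then
$-\Delta_p\phi\ge1$ in $B_n(x_0)$, so $w_{B_n(x_0)}\le\phi\le\gamma n^{p/(p-1)}$ there.

2) The lamplighter graph has vertices $(\xi,n)$, where $n\in\Z$ and $\xi$ is a
finite subset of $\Z+\frac12$. We join $(\xi,n)$ and $(\xi',n+1)$ when $\xi$ and
$\xi'$ agree away from $n+\frac12$. This graph is vertex-transitive, and the rate
is again \eqref{eq:exrate}. Indeed the test function $\min(n,L-n)$ on
$\{\xi\subset(0,L),\ 0<n<L\}$ gives $\Lambda_G(v)\le\gamma(\log v)^{-p}$, and the
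lower bound follows from Corollary~\ref{c:main}(iii).

For the upper bound let $u_0$ vanish for $|n|>n_0$. If $j\ge n_0$, switching the
element $j+\frac12$ of $\xi$ at all vertices with $n>j$ is an automorphism
preserving $u_0$, and therefore $u$. Negative $n$ are treated symmetrically, and
counting orbits gives $u\le2^{n_0-|n|}\|u_0\|_1$. Hence $U=\{\hat u(t)>1\}$ lies in
$\{|n|\le\gamma\log t\}$. Comparison with $w_I(n)$ gives $T(U)\le\gamma(\log t)^p$,
and we conclude by \eqref{eq:BC} and Lemma~\ref{l:F}.

Thus the left hand side of Corollary~\ref{c:main}(iii) is attained on the
lamplighter graph, and the right hand side on regular trees of degree at least $3$.

\section{Preliminary material}\label{s:prel}

\subsection{Existence and comparison}
Summation by parts reads
\begin{equation}\label{eq:parts}
 \ip{-\Delta_pf}g=\frac12\sum_{x,y}A(D_yf(x))D_yg(x)\,\omega(x,y).
\end{equation}
It is valid if $g$ is finitely supported, and also if $f\in\ell^1(V)$ and $g$ is
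bounded.

Let $U$ be finite. If $-\Delta_pf\le-\Delta_pg$ in $U$, and $f\le g$ at the
vertices outside $U$ adjacent to $U$, then $f\le g$ in $U$. Otherwise a positive
maximum of $f-g$ would propagate to all neighbors, and eventually out of $U$. The
functions $w_U$ and $h_{E,U}$ exist by convex minimization, and by this principle
they are unique, with $w_U\ge0$ and $0\le h_{E,U}\le1$. Note that
\begin{equation}\label{eq:hk}
 -\Delta_ph_{E,U}\le\chi_E\,h_{E,U}^{p-1}\quad\text{in }U.
\end{equation}

The parabolic comparison principle holds for any $U\subset V$. Let $u_1,u_2$ be
bounded, with $\partial_tu_1-\Delta_pu_1\le\partial_tu_2-\Delta_pu_2$ in $U$, and
let $u_1\le u_2$ initially and outside $U$. Wherever $z=u_1-u_2$ is positive we
have $\partial_tz\le C\sup_Vz_+$, as $A$ is increasing and locally Lipschitz.
Gronwall's lemma gives $u_1\le u_2$.

Since $\Delta_p$ is locally Lipschitz on $\ell^\infty(V)$ and constants are
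solutions, \eqref{eq:pde} has a unique bounded solution, and
$0\le u\le\|u_0\|_\infty$. The same applies to the Dirichlet problem in a finite set
$U$, in which the solution is set to zero outside $U$. Dirichlet solutions increase
to $u$ as $U$ exhausts $V$. Testing their equation with $u^{r-1}\chi_U$ and passing
to the limit we get
\begin{equation}\label{eq:lr}
 \|u(t)\|_r\le\|u_0\|_r .
\end{equation}

For $\theta>1$ the solution $\theta u(x,\theta^{p-2}t)$ lies above $u$. Hence, as
in \cite{BC},
\begin{equation}\label{eq:BC}
 \partial_t\hat u\ge0,\qquad -\Delta_p\hat u\le\hat u .
\end{equation}
Finally $\partial_tu\ge-u^{p-1}$, so that if $u(x,\tau)>0$,
\begin{equation}\label{eq:ode}
 u(x,t)\ge\big(u(x,\tau)^{2-p}+(p-2)(t-\tau)\big)^{-\frac1{p-2}},\qquad t\ge\tau .
\end{equation}
Both facts hold for Dirichlet solutions as well.

\subsection{Separable solutions}

\begin{lemma}\label{l:tors}
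If $U$ is finite and $0<tk^{p-2}\le T(U)$, the Dirichlet solution in $U$ with datum
$k\chi_U$ satisfies $\|u(t)\|_\infty\ge(2^{-1}-2^{1-p})k$.
\end{lemma}

\begin{proof}
Compare $u$ in $U$ with $\theta w_U-\theta^{p-1}t$, where $\theta=k/(2\|w_U\|_\infty)$.
\end{proof}

\begin{lemma}\label{l:F}
For finite $U$ the profile $F_U$ exists and is unique, $F_U\ge1$ in $U$, and
\begin{equation}\label{eq:FT}
 \gamma_0T(U)\le\|F_U\|_\infty^{p-2}\le T(U).
\end{equation}
If $\varepsilon\ge0$, $-\Delta_pf\le f$ in $U$ and $f\le\varepsilon$ outside $U$, then
\begin{equation}\label{eq:slide}
 f\le\varepsilon+(1+\varepsilon)^{\frac1{p-2}}F_U .
\end{equation}
Under \eqref{eq:H} we also have $T(U)\le\mu(U)^{\nu+1}$.
\end{lemma}

\begin{proof}
For existence we may take $U$ connected. On functions supported in $U$, the
functional $\E(F)/p-\|F\|_2^2/2$ is coercive and has a negative minimum, attained
at some $F\ge0$. This solves the equation. A zero of $F$ in $U$ would propagate to
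its neighbors, so $F>0$ in $U$. Then $F=-\Delta_pF\le F^{p-1}$ gives $F\ge1$.

To prove \eqref{eq:slide}, suppose that $\theta=\max_U(f-\varepsilon)/F_U$ exceeds
$1$. Then $\varepsilon+\theta F_U$ touches $f$ from above at some $x\in U$, where
\[
 \theta^{p-1}F_U\le-\Delta_pf\le\varepsilon+\theta F_U\le(1+\varepsilon)\theta F_U .
\]
This proves \eqref{eq:slide}, and uniqueness follows on taking $\varepsilon=0$.

Comparison gives $F_U\le\|F_U\|_\infty^{1/(p-1)}w_U$, which is the upper bound in
\eqref{eq:FT}. For each $\tau>0$ the function
\begin{equation}\label{eq:sep}
 \big(\tau+(p-2)t\big)^{-\frac1{p-2}}F_U
\end{equation}
is a Dirichlet solution. For $\tau=1$ it lies above the one with datum $\chi_U$,
so Lemma~\ref{l:tors} with $t=T(U)$ gives the lower bound in \eqref{eq:FT}.
Finally \eqref{eq:H} yields
$\|w_U\|_\infty^p\le\mu(U)^\nu\E(w_U)\le\mu(U)^{\nu+1}\|w_U\|_\infty$.
\end{proof}

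\subsection{Elementary inequalities}
Fix
\[
 \beta=(3p)^p,\qquad c=(2p)^{-p},\qquad\delta=\min\{p-2,\ 4^{-p}\beta^{-1}\},
\]
and for $z_1,z_2>0$ let $J(z_1,z_2)=|z_2-z_1|^p\max(z_1,z_2)^{\delta-p}$.

\begin{lemma}\label{l:edge}
For $i=1,2$ let $f_i,h_i\ge0$, $g_i>0$ and $z_i=f_i+g_i$. Set $H=\max(h_1,h_2)^p$ and
\begin{align*}
 Q_1&=A(f_2-f_1)\big(h_1^pz_1^{\delta+1-p}-h_2^pz_2^{\delta+1-p}\big),\\
 Q_2&=A(h_2-h_1)\big(h_2z_2^\delta-h_1z_1^\delta\big).
\end{align*}
Then
\begin{gather}
 \big|h_2z_2^{\delta/p}-h_1z_1^{\delta/p}\big|^p\le2^{p+1}Q_2+\gamma HJ(z_1,z_2),
 \label{eq:e1}\\
 Q_1+\beta Q_2\ge cHJ(z_1,z_2)-\gamma HJ(g_1,g_2).\label{eq:e2}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry and homogeneity assume $H=1$ and $z_1=1\le z_2=\rho$. Write
\begin{gather*}
 \xi=1-\rho^{-1},\qquad\eta=|h_2-h_1|,\qquad\zeta=|g_2-g_1|/\rho,\\
 X=f_2-f_1,\qquad q=\rho^{\delta+1-p},\qquad P=h_1^p-qh_2^p .
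\end{gather*}
Then $Q_1=A(X)P$, and
\[
 J(z_1,z_2)=\rho^\delta\xi^p,\qquad J(g_1,g_2)\ge\rho^\delta\zeta^p,\qquad
 |X-\rho\xi|\le\rho\zeta .
\]
Since $q=(1-\xi)^{p-1-\delta}$ with $p-1-\delta\ge1$, and one of the $h_i$ equals $1$,
\begin{equation}\label{eq:P}
 \xi\le1-q\le p\xi,\qquad|P-(1-q)|\le p\eta .
\end{equation}
We claim that
\begin{alignat}{3}
 h_2=1:&\quad&P&\ge-p\eta q,&\quad Q_2&\ge\rho^\delta\eta^p;\label{eq:h2}\\
 h_1=1:&\quad&P&\ge\xi,&\quad Q_2&\ge\tfrac12\eta^p-2^{p-1}\xi^p\min(\delta\rho,\rho^\delta).
 \label{eq:h1}
\end{alignat}
If $h_2=1$, use $P\ge q(h_1^p-1)$ and $Q_2=\eta^{p-1}(\rho^\delta-h_1)$. If $h_1=1$,
then $P\ge1-q$ and $Q_2\ge\eta^p-\eta^{p-1}(\rho^\delta-1)$. This suffices when
$\eta\ge2(\rho^\delta-1)$. Otherwise $\eta\le\min(1,\rho-1)\le2\xi$, and we use
$\rho^\delta-1\le\xi\min(\delta\rho,\rho^\delta)$.

The left hand side of \eqref{eq:e1} is at most $2^{p-1}\rho^\delta(\eta^p+\xi^p)$.
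Distinguishing $\rho\le2$ from $\rho>2$ we see that
$\rho^\delta\eta^p\le2\eta^p+2^p\rho^\delta\xi^p$. Hence \eqref{eq:h2} and
\eqref{eq:h1} give $\rho^\delta\eta^p\le4Q_2+\gamma\rho^\delta\xi^p$, and
\eqref{eq:e1} follows. For \eqref{eq:e2} there are two cases.

\emph{Case 1: $\zeta\le\xi/2$.} Here $\rho\xi/2\le X\le3\rho\xi/2$. If $h_1=1$, then
\[
 Q_1+\beta Q_2\ge(2^{1-p}-2^{p-1}\beta\delta)\rho\xi^p\ge2^{-p}\rho^\delta\xi^p .
\]
If $h_2=1$ and $2p\eta\le\xi$, then $P\ge\xi/2$ by \eqref{eq:P} and $Q_2\ge0$,
which gives the same final bound. If $h_2=1$ and $2p\eta>\xi$, then
\[
 Q_1\ge-(3\rho\xi/2)^{p-1}p\eta q\ge-\tfrac13\beta\rho^\delta\eta^p ,
\]
and so $Q_1+\beta Q_2\ge\rho^\delta\eta^p\ge c\rho^\delta\xi^p$.

\emph{Case 2: $\xi<2\zeta$.} It is enough to show that
$Q_1+\beta Q_2\ge-\gamma\rho^\delta\zeta^p$. We have $|X|\le3\rho\zeta$ and
\begin{equation}\label{eq:Q2}
 Q_2\ge\tfrac12\eta^p-\gamma\rho^\delta\zeta^p .
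\end{equation}
If $X\ge0$ and $h_1=1$, then $Q_1\ge0$ and we are done. If $X\ge0$ and $h_2=1$,
then $Q_1\ge-p\rho^\delta(3\zeta)^{p-1}\eta$, and we conclude by Young's inequality
and \eqref{eq:h2}. If $X<0$, then $|X|\le6\zeta$. This is clear for $\rho\le2$,
while for $\rho>2$ we have $\zeta>1/4$ and $|X|\le f_1\le1$. Thus
$Q_1\ge-p(6\zeta)^{p-1}(2\zeta+\eta)$ by \eqref{eq:P}, and Young's inequality with
\eqref{eq:Q2} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{p:key}}\label{s:key}

As $s\ge2$, multiplicative constants can be absorbed in powers of $s$. By
comparison we may replace $u$ with the Dirichlet solution in $U$ with datum
$s^{-1}\chi_{\{x_0\}}$. Put $f(\sigma)=\hat u(t)$, where $(p-2)t=e^{(p-2)\sigma}$. Then
\begin{equation}\label{eq:f}
 \dot f=\Delta_pf+f\ge0\qquad\text{in }U.
\end{equation}
Comparison with \eqref{eq:sep}, Lemma~\ref{l:F} and \eqref{eq:ode} give
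\begin{equation}\label{eq:fb}
 f(\sigma)\le F_U\le s^\gamma,\qquad f(x_0,0)\ge s^{-\gamma}.
\end{equation}
For $R:V\to(0,\infty)$ define $\psi_R=h^pR^{\delta+1-p}$ and
\[
 \D(R)=\frac12\sum_{x,y}\max(h(x),h(y))^pJ(R(x),R(y))\,\omega(x,y)
 +\ip{\kappa h^p}{R^\delta}.
\]
These sums are finite, and $\D$ is homogeneous of degree $\delta$. We follow the
evolution of
\[
 Z(\sigma)=\inf_{R}\big\{\D(R)+\ip{f(\sigma)}{\psi_R}\big\},
\]
which is nondecreasing by \eqref{eq:f}.

\emph{Step 1: $s^{-\gamma}\le Z(\sigma)\le s^\gamma$ for $\sigma\ge0$.}
For the upper bound take $R=1$ and use \eqref{eq:fb}. For the lower bound, sum
\eqref{eq:e1} over the edges with $z=R$. By \eqref{eq:parts} the terms $Q_2$ add up
to $\ip{-\Delta_ph}{hR^\delta}\le\ip{\kappa h^p}{R^\delta}$. Hence, using \eqref{eq:H},
\[
 h(x_0)^pR(x_0)^\delta\le s^\nu\E(hR^{\delta/p})\le\gamma s^\nu\D(R).
\]
If $R(x_0)\ge1$ this gives $\D(R)\ge s^{-\gamma}$. If $R(x_0)<1$, then
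$\ip{f(0)}{\psi_R}\ge s^{-\gamma}$ by \eqref{eq:fb}.

\emph{Step 2: growth of $Z$.} Let $c_1=2^{-p}(\beta+c)^{-1}$, and suppose that for
some integer $n\ge1$
\begin{equation}\label{eq:small}
 \kappa f(n)^{p-2}\le c_1\qquad\text{in }U.
\end{equation}
By monotonicity the same holds for $0\le\sigma\le n$. For such $\sigma$, any $R$ and
any $\varepsilon>0$, set $z=f(\sigma)+\varepsilon R$ and $K=\ip{\kappa h^p}{z^\delta}$.
Summing \eqref{eq:e2} over the edges with $g=\varepsilon R$ we obtain
\[
 \ip{\Delta_pf}{\psi_z}+\beta K\ge c\,(\D(z)-K)-\gamma\varepsilon^\delta\D(R).
\]
By \eqref{eq:f} this is
\begin{equation}\label{eq:sum}
 c\,\D(z)+\ip f{\psi_z}\le\ip{\dot f}{\psi_z}+(\beta+c)K+\gamma\varepsilon^\delta\D(R).
\end{equation}
Where $f\le\varepsilon R$ we have $z^\delta\le2\varepsilon^\delta R^\delta$. Elsewhere
$z\le2f$, so that $h^pz^\delta\le2^{p-1}f^{p-1}\psi_z$. Therefore
\[
 K\le2\varepsilon^\delta\D(R)+2^{p-1}c_1\ip f{\psi_z}.
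\]
On inserting this in \eqref{eq:sum}, the quantity $c\,\D(z)+\frac12\ip f{\psi_z}$
remains on the left. It is at least $cZ(\sigma)$, because $z$ is admissible in the
definition of $Z$. Moreover $\dot f\ge0$ and
$\psi_z\le\varepsilon^{\delta+1-p}\psi_R$. Fixing $\varepsilon=\varepsilon(p)$ small
and setting $L=\varepsilon^{\delta+1-p}$, we get for every $R$
\[
 cZ(\sigma)\le L\ip{\dot f(\sigma)}{\psi_R}+\frac c2\D(R).
\]
Integrate this over $[j,j+1]$, $0\le j<n$, with $R$ fixed. Since
$Z(j)\le Z(\sigma)$ and $Z(j)\le\D(R)+\ip{f(j)}{\psi_R}$, we find
\[
 (L+c)Z(j)\le\Big(L+\frac c2\Big)\big(\D(R)+\ip{f(j+1)}{\psi_R}\big).
\]
Taking the infimum over $R$ gives $Z(j+1)\ge(1+\gamma_0)Z(j)$.

By Step 1, \eqref{eq:small} forces $n\le\gamma\log s$. Hence
$\max_U\kappa f(\sigma)^{p-2}>c_1$ for all $\sigma\ge\gamma\log s$, with a larger
$\gamma$. In the original variables this is the assertion. \qed

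\section{Proof of Theorem~\ref{t:point}}\label{s:point}

We start with a converse of Proposition~\ref{p:key}.

\begin{lemma}\label{l:esc}
Let $s\ge\max(2,\|u_0\|_r)$ and $E=\{u_0\ge1/s\}$. If $u(y,t)\ge2/s$ for some
$t\le s$, then there is $U\supset E$ with $\mu(U)\le s^\gamma$ and
$h_{E,U}(y)\ge s^{-2}$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices at which $u\ge1/s$ at some time in $[0,s]$. By
\eqref{eq:ode} we have $u(\cdot,s)\ge s^{-\gamma}$ in $U$, so $\mu(U)\le s^\gamma$ by
\eqref{eq:lr}. Recall that $u\le s$. Comparison in $(U\setminus E)\times[0,s]$ gives
$u\le s\,h_{E,U}+1/s$, and we evaluate this at $(y,t)$.
\end{proof}

Combining the two results we obtain a purely elliptic statement. It replaces the
symmetry and the additivity of linear potentials.

\begin{lemma}\label{l:rec}
Let $s\ge2$, $E\subset U$ and $\mu(U)\le s$. If $h_{E,U}(y)\ge1/s$, then
$\Omega_y(s^\gamma)$ meets $E$. In particular
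\begin{equation}\label{eq:sym}
 y\in\Omega_x(s)\quad\Longrightarrow\quad x\in\Omega_y(s^\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u$ be the solution with datum $\chi_{\{y\}}$. Its mass is at most $s$,
since $y\in U$. By \eqref{eq:hk}, Proposition~\ref{p:key} applies with $h=h_{E,U}$,
$\kappa=\chi_E$ and $x_0=y$. It provides $x\in E$ and $t\le s^\gamma$ such that
$\tilde u(x,t)\ge s^{-\gamma}$. Now apply Lemma~\ref{l:esc} to $\tilde u$ at the
vertex $x$, with $r=1$ and with a suitable power of $s$ in place of $s$. The
superlevel set of the datum is $\{y\}$, so $x\in\Omega_y(s^\gamma)$.
\end{proof}

\emph{The bound from below.} Let $s\ge\max(2,\|u_0\|_r)$ and $y\in\Omega(s)$. Thus
$y\in\Omega_x(s)$ for some $x$ with $u_0(x)\ge1/s$. By \eqref{eq:sym} there is
$U\ni y$ with $\mu(U)\le s^\gamma$ and $h_{\{y\},U}(x)\ge s^{-\gamma}$.
Proposition~\ref{p:key}, with $\kappa=\chi_{\{y\}}$, yields a time $t_1=s^\gamma$
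independent of $y$ such that
\[
 u(y,t_1)\ge s^{-\gamma},\qquad y\in\Omega(s).
\]
Then $\mu(\Omega(s))\le s^\gamma$ by \eqref{eq:lr}, and $F_{\Omega(s)}\le s^\gamma$ by
Lemma~\ref{l:F}. So there is $\gamma_1=\gamma_1(p,\nu,r)>1$ with
$t_1\le s^{\gamma_1}$ and $u(t_1)\ge s^{-\gamma_1/(p-2)}F_{\Omega(s)}$. Comparison
with \eqref{eq:sep}, started at time $t_1$, gives
\[
 u(t)\ge\big(s^{\gamma_1}+(p-2)t\big)^{-\frac1{p-2}}F_{\Omega(s)},
 \qquad t\ge s^{\gamma_1}.
\]
Choose $s=t^a$ with $a=1/(2\gamma_1)$. Since $a<1/2$, the first inequality in
\eqref{eq:point} follows for large $t$.

\emph{The bound from above.} Let $t$ be large, $s=t^{2+1/(p-2)}$, and
$u(y,t)\ge2/s$. Lemmas~\ref{l:esc} and~\ref{l:rec} provide
$x\in\Omega_y(s^\gamma)$ with $u_0(x)\ge1/s$. By \eqref{eq:sym} we get
$y\in\Omega(t^b)$ for a suitable $b=b(p,\nu,r)$. Thus
$\hat u(t)\le\gamma t^{-2}\le t^{-1}$ outside $\Omega(t^b)$. In view of
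\eqref{eq:BC} we may apply \eqref{eq:slide} with $\varepsilon=t^{-1}$, and this
completes the proof of \eqref{eq:point}.

Finally \eqref{eq:front} and \eqref{eq:sup} follow from \eqref{eq:point}, since
$F_U\ge1$ in $U$ and \eqref{eq:FT} holds. \qed

\section{Proofs of Theorem~\ref{t:unif} and Corollary~\ref{c:main}}\label{s:unif}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
(i) Given $v>0$, let $k=Mv^{-1/r}$, $U=\{u(t)>k\}$ and $K=\|u(t)\|_\infty$. Then
$\mu(U)\le v$ by \eqref{eq:lr}, and $-\Delta_pu\le\gamma K/t$ by \eqref{eq:BC}.
Elliptic comparison in $U$ gives
\[
 K\le k+\big(\gamma K\,\T(v)/t\big)^{\frac1{p-1}}.
\]
So either $K\le2k$ or $K^{p-2}\le\gamma\T(v)/t$, which is the upper bound.

Conversely let $0<k<\Phi_r[\T](M,t)$ and $v=(M/k)^r$. Then $\T(v)>tk^{p-2}$, so
some $U$ with $\mu(U)\le v$ has $T(U)>tk^{p-2}$. The datum $k\chi_U$ has norm at
most $M$, and Lemma~\ref{l:tors} gives $S_r(M,t)\ge\gamma_0k$.

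(ii) For \eqref{eq:fk} it suffices to prove $\T\le\gamma\Theta$. Let $\mu(U)\le v$,
$v_j=2^{-j}v$ and $m(s)=\mu(\{w_U>s\})$. Suppose that $m(s)\le v_j$ for some
$s\ge0$. Testing the equation of $w_U$ with $g=\min((w_U-s)_+,l)$ we get
\[
 \Lambda(v_j)\,l^p\,m(s+l)\le\E(g)\le\ip{-\Delta_pw_U}g\le l\,v_j .
\]
Thus $m(s+l)\le v_{j+1}$ if $l^{p-1}=2/\Lambda(v_j)$. We start from $s=0$ and stop
when $v_j<1$, since then the level set is empty. Hence
\[
 \|w_U\|_\infty\le\sum_{j\ge0:\ v_j\ge1}\Big(\frac2{\Lambda(v_j)}\Big)^{\frac1{p-1}}
 \le\gamma\,\Theta(v)^{\frac1{p-1}}.
\]

To prove \eqref{eq:grad} fix $v>0$, write $u=u(t)$, and let
\[
 k=\max\big\{M/v,\ (t\Lambda(v))^{-\frac1{p-2}}\big\}.
\]
Testing $-\Delta_pu\le\gamma u/t$ with $u$ gives $\E(u)\le\gamma\|u\|_2^2/t$. As
$\mu(\{u>k\})\le v$, it follows that $\|(u-k)_+\|_p^p\le\gamma k^{p-2}\|u\|_2^2$.
For $L\ge2$ we have
\[
 u^2\le Lku+2^p(Lk)^{2-p}(u-k)_+^p .
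\]
Summing and taking $L=L(p)$ large we obtain $\|u\|_2^2\le\gamma Mk$. Next test with
$u^\theta$, where $\theta=(p-2)/(p-1)$. By interpolation,
\[
 \sum_{x,y}\frac{|D_yu(x)|^p\,\omega(x,y)}{(u(x)+u(y))^{1/(p-1)}}
 \le\frac\gamma t\|u\|_{1+\theta}^{1+\theta}\le\frac{\gamma Mk^\theta}t ,
\]
where terms $0/0$ are omitted. Since $\sum_{x,y}(u(x)+u(y))\omega(x,y)\le2M$,
H\"older's inequality and the infimum over $v$ give \eqref{eq:grad}.

(iii) Take vertices $x_k,y_k$, $k\ge0$, and the edges
\[
 \omega(x_k,y_k)=2^k,\qquad\omega(x_k,x_{k+1})=2^k\Lambda(2^k).
\]
At $x_k$ and $y_k$ we have $2^k\le\dw\le3\cdot2^k$. Let $f$ be supported in a set of
measure $v\ge1$, so that $f(x_k)=0$ when $2^k>v$. Minkowski's inequality gives
\[
 (1-2^{-1/p})^p\sum_k2^k|f(x_k)|^p\le\sum_k2^k|f(x_k)-f(x_{k+1})|^p
 \le\frac{\E(f)}{\Lambda(v)} .
\]
Also $\sum_k2^k|f(y_k)-f(x_k)|^p\le\E(f)\le\E(f)/\Lambda(v)$. So $\gamma_0\Lambda$ is
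a Faber-Krahn function.

Let $U_n=\{x_k,y_k:k\le n\}$ and $w=w_{U_n}$. Summing the equation over $U_k$,
$k\le n$, we find
\[
 2^k\Lambda(2^k)A\big(w(x_k)-w(x_{k+1})\big)=\mu(U_k)\ge2^k .
\]
Therefore $w(x_0)\ge\sum_{k\le n}\Lambda(2^k)^{-1/(p-1)}$. For $v>1/2$ choose $n$ with
$2v\le2^n<4v$. Then $\mu(U_n)\le32v$, and so $\T(32v)\ge\Theta(v)$. This is trivial
for $v\le1/2$, and we conclude by (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(i) Let $D$ bound the degrees, let $U$ be a geodesic $x_0,\dots,x_n$, and
$h=h_{\{x_0\},U}$. The equation at $x_{i+1}$ gives
$(h(x_i)-h(x_{i+1}))_+^{p-1}\le Dh(x_{i+1})^{p-1}$, whence $h(x_n)\ge(1+D)^{-n}$. As
$\mu(U)\le D(n+1)$, we obtain
\begin{equation}\label{eq:balls}
 B_n(x_0)\subset\Omega_{x_0}\big((1+D)^{n+1}\big).
\end{equation}
So $\Omega(t^a)\supset B_n(x_0)$ for an integer $n\ge\gamma_0\log t$. Let
$m=(p-1)/(p-2)$ and $g=m^{-m}(n-d(\cdot,x_0))_+^m$. By convexity
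$g(x)-g(y)\le g(x)^{1/(p-1)}$ for adjacent $x,y$, so $-\Delta_pg\le g$. Hence
$g\le F_{\Omega(t^a)}$ by \eqref{eq:slide}, and we apply \eqref{eq:point}.

(ii) For any Faber-Krahn function and $v\ge1$ we have
$\Theta(v)\le(\log2v)^{p-1}/\Lambda(2v)$. Taking $2v=t^{r/(p-2)}$ in \eqref{eq:fk}
we get
\begin{equation}\label{eq:log}
 t\,\|u(t)\|_\infty^{p-2}\le\gamma\|u_0\|_r^{p-2}
 +\frac{\gamma(\log t)^{p-1}}{\Lambda(t^{r/(p-2)})}.
\end{equation}
For constant $\Lambda$ this matches the lower bound in (i).

(iii) The upper bound follows from \eqref{eq:log} with $\Lambda=\min(1,\Lambda_G)$.
For the lower bound let $s$ be large, and choose $U$ with $\mu(U)\le s$ and
$\lambda(U)\le2\Lambda_G(s)$. A nonnegative minimizer $h$ for $\lambda(U)$ solves
$-\Delta_ph=\lambda(U)h^{p-1}$ in $U$, and $\lambda(U)\le1$. By transitivity we may
assume that $\max h=h(x_0)=1$. Now apply Proposition~\ref{p:key} with
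$\kappa=\lambda(U)$ and $s=t^{\gamma_0}$.
\end{proof}

\section{Proof of Theorem~\ref{t:unst}}\label{s:unst}

Let $L=8^p$, and take the vertices $(k,j)$ with integers $k,j\ge0$. Join $(k,j)$
to $(k+1,j+1)$ by an \emph{outward} edge and to $(k+1,(j-1)_+)$ by an \emph{inward}
edge. The first weight gives $L^{2k+1}$ to the inward edge and $L^{2k}$ to the
outward one. The second weight exchanges these two values. In both cases, if
$2^j\le k$ we attach a leaf to $(k,j)$ by an edge of weight $k^{p-1}L^{2k}$.

Apart from the leaf, the vertex $(k,j)$ has one edge of weight $L^{2k+1}$ and at
most three others, each of weight at most $L^{2k}$. Below $n=2^m$, with $m$ a
large integer.

\emph{The first weight.} Put
\[
 g=2^j+n2^{n-k},\qquad\phi=2n-k-g ,
\]
and give each leaf the value of $\phi$ at its neighbor. In $U=\{\phi>0\}$ we have
$n<k<2n$ and $2^j<n$. Hence $\log\mu(U)\le\gamma n$, and every $(k,j)\in U$ carries a
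leaf, so that $\dw(k,j)\ge n^{p-1}L^{2k}$.

Along the inward edge from $(k,j)$ the value of $g$ becomes at most $(g+1)/2$, and
along any edge it becomes at most $2g$. Therefore
\[
 \dw\,\Delta_p\phi\ge L^{2k}\Big[L\,A\Big(\frac{g-3}2\Big)-3(2g)^{p-1}\Big]
 \ge-\gamma L^{2k},
\]
since the bracket is nonnegative for $g\ge6$. At the leaves $\Delta_p\phi=0$. Thus
$-\Delta_p\phi\le\gamma n^{1-p}$ in $U$, and $w_U\ge\gamma_0n\phi$. As
$\phi(n+m,0)=n-m-2$, we get $T(U)\ge\gamma_0n^{2(p-1)}$. So for large $v$
\begin{equation}\label{eq:T1}
 \T(v)\ge\gamma_0(\log v)^{2(p-1)}.
\end{equation}

\emph{The second weight.} Given a large $v$, choose $n\asymp\log v$ with
$L^{2n}>v$. A set $U$ with $\mu(U)\le v$ contains only vertices with $k<n$ and their
leaves, and these leaves occur only for $j<m$. Let
\[
 \theta_j=m-j+1\quad(j\le m),\qquad\theta_j=2^{m-j}\quad(j\ge m).
\]
Put $\phi(k,j)=n-k+n\theta_j$, and give each leaf the value of $\phi$ at its
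neighbor plus $1$. Then $-\Delta_p\phi=1$ at the leaves.

Fix $(k,j)$ with $k<n$. Along the outward edge $\phi$ drops by
$l=1+n(\theta_j-\theta_{j+1})$. Consecutive differences of $\theta$ have ratio at most
$2$, so $\phi$ rises by at most $2l$ along the other edges. If $(k,j)$ carries a
leaf, then $l=1+n>k$. It follows that
\[
 -\dw\,\Delta_p\phi\ge L^{2k}l^{p-1}(L-3\cdot2^{p-1}-1)\ge\tfrac12L^{2k+1}l^{p-1},
\]
while $\dw\le2L^{2k+1}l^{p-1}$. Hence $-\Delta_p\phi\ge1/4$ in $U$. Since $\phi\ge0$
for $k\le n$, comparison gives $w_U\le4\phi\le\gamma nm$ in $U$. So for large $v$
\begin{equation}\label{eq:T2}
 \T(v)\le\gamma(\log v\,\log\log v)^{p-1}.
\end{equation}

By Theorem~\ref{t:unif}(i), $tS_1(1,t)^{p-2}$ is comparable to
$\inf_v\max\{tv^{2-p},\T(v)\}$. This infimum lies between
\[
 \min\big\{\sqrt t,\ \T(t^{\frac1{2(p-2)}})\big\}\quad\text{and}\quad
 \max\big\{1,\ \T(t^{\frac1{p-2}})\big\},
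\]
and the theorem follows from \eqref{eq:T1} and \eqref{eq:T2}. \qed

\end{document}
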